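\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[The Stokes semigroup in planar exterior domains]{An energy proof of the $L^{\infty}$-boundedness of the Stokes semigroup in planar exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35K90}
\keywords{Stokes semigroup, resolvent estimates, logarithmic cut-off}

\begin{abstract}
We give a short, direct proof of Abe's theorem that, in a planar exterior domain, the Stokes operator on $L^\infty_\sigma$ generates a bounded analytic semigroup of angle $\pi/2$. For a small resolvent parameter $\lambda$, a logarithmic cut-off shows that the disturbance caused by the obstacle has energy $O(1/|\log|\lambda||)$. This cancels the logarithm lost in the two-dimensional Sobolev inequality. The same cut-off handles large $\lambda$, so no earlier $L^p$- or $L^\infty$-estimate of the Stokes resolvent is needed.
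\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be an exterior domain, that is, a connected open set with non-empty compact complement. The Stokes equations in $\Omega$ read
\begin{equation}\label{stokes}
\begin{aligned}
\partial_tv-\Delta v+\nabla q=0,\quad \D v&=0&&\text{in }\Omega\times(0,\infty),\\
v&=0&&\text{on }\partial\Omega\times(0,\infty),\\
v&=v_0&&\text{on }\Omega\times\{t=0\}.
\end{aligned}
\end{equation}
The Stokes semigroup $S(t):v_0\mapsto v(\cdot,t)$ is called a \emph{bounded analytic semigroup of angle $\pi/2$} if it is holomorphic and bounded in each sector $\Sigma_\theta=\{t\ne0\mid|\arg t|<\theta\}$, $\theta<\pi/2$.

On $L^p_\sigma$, $1<p<\infty$, this property is due to Borchers and Sohr \cite{BS} for $n\ge3$ and to Borchers and Varnhorn \cite{BV} for $n=2$. We are concerned with the space $L^\infty_\sigma$ of bounded solenoidal fields with zero normal trace. There, analyticity was obtained by Abe and Giga \cite{AG1,AG2}, and the angle $\pi/2$ by Abe, Giga and Hieber \cite{AGH}. Geng and Shen \cite{GS} extended these results to non-smooth boundaries. In exterior domains, all of these estimates concern finite time, or equivalently large resolvent parameters. Bounds for all time were proved for $n\ge3$ in \cite{Mar,HM,BH,A20}, and finally for $n=2$ by Abe \cite{A21}.

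Abe's theorem is stated in terms of the resolvent problem
\begin{equation}\label{res}
\lambda v-\Delta v+\nabla q=f,\quad \D v=0\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega.
\end{equation}
We use the class of solutions of \cite{A21}. Fix $s\in(2,\infty)$ and put $d(x)=\operatorname{dist}(x,\partial\Omega)$. A \emph{solution} is a pair satisfying \eqref{res} and
\begin{equation}\label{class}
v\in W^{2,s}_{\ul}(\overline\Omega),\qquad \nabla q\in L^s_{\ul}(\overline\Omega),\qquad d\,\nabla q\in L^\infty(\Omega),
\end{equation}
where ``ul'' stands for uniformly local. The Stokes operator on $L^\infty_\sigma$ is the operator whose resolvent is $R(\lambda):f\mapsto v$, and $S(t)$ is the associated Dunford integral.

\begin{thm}[Abe \cite{A21}]\label{main}
Let $\Omega\subset\R^2$ be an exterior domain of class $C^3$.

\noindent
(i) Let $\theta\in(0,\pi/2)$. For all $\lambda\in\Sigma_{\theta+\pi/2}$ and $f\in L^\infty_\sigma$, the problem \eqref{res} has a unique solution $(v,\nabla q)$, and $v=R(\lambda)f$ satisfies
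\begin{equation}\label{goal}
|\lambda|\,\|R(\lambda)f\|_{L^\infty}\le C\|f\|_{L^\infty}
\end{equation}
with $C$ depending only on $\Omega$ and $\theta$.

\noindent
(ii) On $L^\infty_\sigma$, $S(t)$ is a bounded analytic semigroup of angle $\pi/2$.
\end{thm}

The proof in \cite{A21}, the only one known to us, is by contradiction and compactness. It combines a layer potential representation, expansions of Bessel functions, the Stokes paradox and the asymptotics of the net force. It also relies on the $L^p$-estimate of \cite{BV}, the $L^\infty$-estimate of \cite{AGH} and an approximation theorem from \cite{AG2}. We use none of these. From the theory of the Stokes equations we quote only local regularity for the \emph{steady} system.

Here is the idea. Let $\|f\|_{L^\infty}\le1$ and write $\lambda v=w-z$, where $w=\lambda(\lambda-\Delta)^{-1}f$ is the bounded flow in the whole plane. Up to a constant factor, $z$ has the least energy
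\[
\|z\|_\lambda^2=\|\nabla z\|_{L^2}^2+|\lambda|\,\|z\|_{L^2}^2
\]
among solenoidal fields that equal $w$ on the obstacle. For small $\lambda$, put $L\approx|\log|\lambda||$. Cutting off the stream function of $w$ logarithmically gives a competitor, and the Fourier transform gives a Sobolev inequality:
\[
\|z\|_\lambda\le CL^{-1/2},\qquad \sup_x\|z\|_{L^2(B(x,1))}\le CL^{1/2}\|z\|_\lambda .
\]
The two powers of $L$ cancel, and local regularity yields \eqref{goal}. This is Proposition \ref{low}. A reader who quotes \cite{AGH} for large $\lambda$, as is done in \cite{A21}, may stop there. We also prove that case, by a Caccioppoli inequality with the same cut-off.

The tools have well-known sources. The whole-space flow is split off in \cite{Mar,A21} as well. The logarithmic cut-off is the classical way to show that a point in the plane has zero capacity. Solenoidal extensions with logarithmically small energy are used for steady Navier--Stokes flows by Korobkov and Ren \cite{KR}. The frequency splitting is that of Brezis and Gallouet \cite{BG}. For large $\lambda$ we follow the Masuda--Stewart scheme of localizing and absorbing, which was adapted to the Stokes system in \cite{AGH,GS}. The pressure estimates of those papers are replaced here by a maximum principle for the harmonic conjugate of the pressure.

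Section 2 constructs the solution and characterizes $z$. Section 3 contains the proof of Theorem \ref{main} and a remark on local decay as $t\to\infty$.

\section{The resolvent problem for bounded data}

Let $K_1,\dots,K_m$ be the components of $K=\R^2\setminus\Omega$. After a dilation, $K\subset B(0,1)$. Throughout, $\lambda\in\Sigma_{\theta+\pi/2}$ and $\|f\|_{L^\infty}\le1$. Constants in numbered estimates depend only on $\Omega$ and $\theta$ unless indicated. We work with $u=\lambda v$ and $p=\lambda q$, so that
\begin{equation}\label{eq}
\lambda u-\Delta u+\nabla p=\lambda f,\quad\D u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
The aim is to show $\|u\|_\infty\le C$.

We extend $u$ and $f$ by zero, and write $\|\cdot\|_r$ for the norm of $L^r(\R^2)$. Both extensions are solenoidal in $\R^2$. By \eqref{class}, $u\in C^1(\overline\Omega)\cap W^{1,\infty}(\R^2)$. With $\nabla^\perp=(\partial_2,-\partial_1)$ we can therefore write $u=\nabla^\perp\psi$ and $f=\nabla^\perp g$, where $\psi$ and $g$ are Lipschitz in $\R^2$ and constant on each $K_j$. In these terms \eqref{eq} says that
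\begin{equation}\label{h}
\nabla p=-\nabla^\perp h\quad\text{in }\Omega,\qquad h=\lambda(\psi-g)-\Delta\psi .
\end{equation}

Fix a smooth $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[1,\infty)$. For $L\ge1$ set
\[
\chi_L(x)=\eta\Big(\frac{\log|x|}{L}\Big),\qquad \gamma_L=|\nabla\chi_L|+|x|\,|\nabla^2\chi_L| .
\]
Then $\chi_L=1$ in $B(0,1)$ and $\chi_L=0$ outside $B(0,e^L)$. The function $\gamma_L$ is supported in $\{1\le|x|\le e^L\}$, and
\begin{equation}\label{cut}
\gamma_L\le \frac{C}{L|x|},\qquad\text{so that}\qquad \|\gamma_L\|_2^2\le \frac CL .
\end{equation}

We quote two standard facts about weak solutions of the steady problem $-\Delta u+\nabla p=F$, $\D u=0$ in $\Omega$, $u=0$ on $\partial\Omega$.

\begin{itemize}
\item[(a)] If $u\in H^1_{\ul}$ and $F\in L^s_{\ul}$, then $u\in W^{2,s}_{\ul}$ and $\nabla p\in L^s_{\ul}$. This follows from the interior and boundary estimates in \cite[Sections IV.4, IV.5]{Gal}.
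\item[(b)] If $F$ is bounded, then for $x\in\Omega$ and $0<r\le1$,
\[
|\nabla u(x)|\le C\big(r^{-2}\|u\|_{L^2(\Omega\cap B(x,r))}+r\|F\|_{L^\infty(\Omega)}\big).
\]
This is the local Lipschitz estimate; see \cite{GM}. In this scale-invariant form it is the constant coefficient case of \cite[Section 3]{GZ}. (That paper is written for $n\ge3$. The estimate is local, and a planar flow is a spatial flow independent of $x_3$.)
\end{itemize}

\begin{lem}[Reduction to $L^2$]\label{local}
With $\rho=\min\{1,|\lambda|^{-1/2}\}$, every solution satisfies
\begin{equation}\label{loc}
\|u\|_\infty+\rho\|\nabla u\|_\infty\le C\Big(1+\rho^{-1}\sup_{x\in\R^2}\|u\|_{L^2(B(x,\rho))}\Big).
\end{equation}
\end{lem}

\begin{proof}
Apply (b) with $F=\lambda(f-u)$ and $r=\kappa\rho$, $0<\kappa\le1$. Since $|u(x)|\le r^{-1}\|u\|_{L^2(B(x,r))}+r\|\nabla u\|_\infty$, we get
\[
\|u\|_\infty+r\|\nabla u\|_\infty\le Cr^{-1}\sup_x\|u\|_{L^2(B(x,r))}+C\kappa^2(1+\|u\|_\infty).
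\]
Fix $\kappa$ with $C\kappa^2\le1/2$ and absorb the last term.
\end{proof}

\begin{lem}[Pressure]\label{press}
For every solution, $\nabla p\in L^2(\Omega)$. If $\varphi\in L^2(\R^2)$ is solenoidal and vanishes in $K$, then
\begin{equation}\label{orth}
\int_\Omega\nabla p\cdot\varphi\dd x=0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{h}, $p$ is harmonic and $\nabla p$ has zero flux through large circles. By \eqref{class}, $\nabla p=O(|x|^{-1})$. The Fourier expansion of $p$ in $\{|x|>1\}$ thus contains neither a logarithm nor positive powers of $|x|$. Hence $p$ is bounded and $\nabla p=O(|x|^{-2})$. Extending $p$ to a function in $H^1_{\loc}(\R^2)$, we have $\int\nabla(\chi_Lp)\cdot\varphi\dd x=0$. Let $L\to\infty$ and use $\|\nabla\chi_L\|_2\to0$.
\end{proof}

Next put $w=\lambda(\lambda-\Delta)^{-1}f$ in $\R^2$. This field is solenoidal, and
\begin{equation}\label{w}
\|w\|_\infty+|\lambda|^{-1/2}\|\nabla w\|_\infty\le C,
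\end{equation}
as one sees from $w=\lambda\int e^{-\lambda t}e^{t\Delta}f\dd t$, integrated along the ray $\arg t=-\frac12\arg\lambda$. Write $w=\nabla^\perp G$ with $G(0)=0$, and define
\[
w_L=\nabla^\perp(\chi_LG).
\]
This is a compactly supported, solenoidal Lipschitz field, and $w_L=w$ in $K$. Finally, set
\begin{gather*}
V=\{\varphi\in H^1(\R^2)\mid\D\varphi=0,\ \varphi=0\text{ in }K\},\\
a(z,\varphi)=\int_{\R^2}(\nabla z:\nabla\overline\varphi+\lambda z\cdot\overline\varphi)\dd x .
\end{gather*}
With $c=\cos(\theta/2+\pi/4)>0$ we have
\begin{equation}\label{sector}
|X+\lambda Y|\ge c\,(X+|\lambda|Y)\qquad\text{for }X,Y\ge0 .
\end{equation}
Therefore $|a(z,z)|\ge c\|z\|_\lambda^2$, while $|a(z,\varphi)|\le\|z\|_\lambda\|\varphi\|_\lambda$.

\begin{lem}[Variational characterization]\label{var}
The problem \eqref{eq} has exactly one solution. For every $L\ge1$, the field $z=w-u$ satisfies
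\begin{equation}\label{weak}
z-w_L\in V,\qquad a(z,\varphi)=0\quad\text{for all }\varphi\in V .
\end{equation}
\end{lem}

\begin{proof}
Let $(u,\nabla p)$ be a solution. Then $z\in W^{1,\infty}(\R^2)$ and $(\lambda-\Delta)z=\nabla p$ in $\Omega$. So $(\lambda-\Delta)z$ lies in $H^{-1}_{\loc}(\R^2)$ and is square integrable outside $K$. It therefore lies in $H^{-1}(\R^2)$, and the Fourier transform gives $z\in H^1(\R^2)$. Now \eqref{weak} follows from \eqref{orth}.

By the Lax--Milgram theorem, \eqref{weak} has exactly one solution $z$. This proves uniqueness. For existence, take this $z$. De Rham's theorem gives $p$ with $(\lambda-\Delta)z=\nabla p$ in $\Omega$. Then $u=w-z\in H^1_{\ul}\subset L^s_{\ul}$ solves \eqref{eq} weakly, and (a) gives the first two conditions in \eqref{class}. For the third, $\nabla p$ is harmonic, so $\nabla p(x)=\int\zeta\,\nabla p\dd y$ for a standard radial mollifier $\zeta$ centered at $x$ with radius $d(x)/2$. If $d(x)\le1$, H\"older's inequality bounds this by a multiple of $d(x)^{-2/s}\le d(x)^{-1}$. If $d(x)\ge1$, it is bounded by a multiple of $\|z\|_{H^1}\|\zeta\|_{H^1}$, and $\|\zeta\|_{H^1}\le Cd(x)^{-1}$.
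\end{proof}

\section{The resolvent estimate}

We begin with the range of $\lambda$ that governs the large time behavior.

\begin{prop}[Bounded $\lambda$]\label{low}
For each $\Lambda\ge1$ there is a constant $C_\Lambda$ such that $\|u\|_\infty\le C_\Lambda$ whenever $|\lambda|\le\Lambda$.
\end{prop}

\begin{proof}
Define $L\ge1$ by $e^L=e+|\lambda|^{-1/4}$. Then
\[
|\lambda|e^{2L}\le C_\Lambda e^{-L}\le \frac{C_\Lambda}{L},\qquad \log(1+|\lambda|^{-1})\le4L .
\]
By \eqref{w} we have $|G(x)|\le C|x|$. Hence $|w_L|\le C$ and $|\nabla w_L|\le C(|\lambda|^{1/2}+\gamma_L)$. Since $w_L$ vanishes outside $B(0,e^L)$, \eqref{cut} gives
\[
\|w_L\|_\lambda^2\le C\big(|\lambda|e^{2L}+\|\gamma_L\|_2^2\big)\le\frac{C_\Lambda}{L}.
\]
Taking $\varphi=z-w_L$ in \eqref{weak}, we find $c\|z\|_\lambda^2\le|a(z,w_L)|\le\|z\|_\lambda\|w_L\|_\lambda$. Thus
\begin{equation}\label{energy}
\|z\|_\lambda\le C_\Lambda L^{-1/2}.
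\end{equation}

Split $z=z_1+z_2$, where $\widehat{z_1}=1_{\{|\xi|\le1\}}\widehat z$. Then $\|z_2\|_2\le\|\nabla z\|_2$, and by the Cauchy--Schwarz inequality
\[
\|z_1\|_\infty^2\le C\|z\|_\lambda^2\int_{|\xi|\le1}\frac{\mathrm{d}\xi}{|\lambda|+|\xi|^2}
=C\pi\log(1+|\lambda|^{-1})\,\|z\|_\lambda^2\le CL\|z\|_\lambda^2 .
\]
By \eqref{energy}, $\|z\|_{L^2(B(x,1))}\le C_\Lambda$ for all $x\in\R^2$. The same holds for $u=w-z$ by \eqref{w}. Since $\Lambda^{-1/2}\le\rho\le1$, Lemma \ref{local} completes the proof.
\end{proof}

For large $\lambda$ we need a bound for the stream function. When $K$ is connected, the next lemma is just the maximum principle for the harmonic function $h$. We write $\osc$ for the diameter of the range of a function.

\begin{lem}[Stream function]\label{stream}
We have $|\lambda|\osc(\psi-g)\le12m\|\nabla u\|_\infty$.
\end{lem}

\begin{proof}
Let $H$ be the real or the imaginary part of $h$. It is continuous in $\overline\Omega$, and $\nabla H\in L^2(\Omega)$ by Lemma \ref{press}. On $\partial K_j$ the function $\psi-g$ is constant, and $|\Delta\psi|\le2\|\nabla u\|_\infty$ in $\overline\Omega$. So $H(\partial K_j)$ lies in an interval of length $4\|\nabla u\|_\infty$. Let $J$ be the union of these $m$ intervals, and put $\beta(t)=\int_0^t1_{\R\setminus J}(\tau)\dd\tau$.

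The function $\Phi=\beta(H)$ is constant on each $\partial K_j$, and we extend it to $K_j$ by that constant. We may take $\varphi=\nabla^\perp\Phi$ in \eqref{orth}. By \eqref{h}, and because $\beta'\in\{0,1\}$,
\[
0=\int_\Omega\nabla H\cdot\nabla\Phi\dd x=\int_\Omega|\nabla\Phi|^2\dd x .
\]
Thus $\beta(H)$ is constant, which forces $\osc H\le|J|\le4m\|\nabla u\|_\infty$. Since $\lambda(\psi-g)=h+\Delta\psi$ in $\overline\Omega$, and $\psi-g$ is constant on each $K_j$, the lemma follows.
\end{proof}

\begin{prop}[Large $\lambda$]\label{high}
There are constants $\Lambda\ge1$ and $C$ such that $\|u\|_\infty\le C$ whenever $|\lambda|\ge\Lambda$.
\end{prop}

\begin{proof}
Let $|\lambda|\ge1$ and pass to the variable $|\lambda|^{1/2}x$, keeping the notation. Then \eqref{eq} holds with $|\lambda|=1$, and Lemmas \ref{local} and \ref{stream} become
\begin{equation}\label{scaled}
M:=\|u\|_\infty+\|\nabla u\|_\infty\le C\Big(1+\sup_x\|u\|_{L^2(B(x,1))}\Big),\qquad\osc(\psi-g)\le CM,
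\end{equation}
with constants independent of the dilation. Let $L\ge1$, to be fixed below. Choose $\Lambda=\Lambda(L)$ so large that, if the original parameter has modulus at least $\Lambda$, every disk of radius $e^L$ meets at most one of the dilated sets $K_j$. The constants $C$ below do not depend on $L$.

Fix $x_0\in\R^2$, and put $B=B(x_0,e^L)$, $\chi=\chi_L(\cdot-x_0)$ and $\gamma=\gamma_L(\cdot-x_0)$. Add a constant to $\psi$ so that it vanishes at a point of $B$, chosen in $K$ if $B$ meets $K$. Then $\psi=0$ in $K\cap B$. By \eqref{scaled} and $|\nabla g|\le1$,
\[
|\psi|+|u|+|\nabla u|\le CQ\quad\text{in }B,\qquad Q=M+e^L .
\]
The field $\varphi=\nabla^\perp(\chi^2\psi)$ belongs to $V$, so $a(u,\varphi)=\lambda\int f\cdot\overline\varphi\dd x$. By the product rule,
\[
|\varphi-\chi^2u|\le CQ\chi\gamma,\qquad|\nabla\varphi-\chi^2\nabla u|\le CQ(\chi\gamma+\gamma^2).
\]
Set $E^2=\int\chi^2(|\nabla u|^2+|u|^2)\dd x$. Using \eqref{sector}, we obtain
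\begin{align*}
cE^2&\le\int|\varphi|\dd x+CQ\int(|\nabla u|+|u|)(\chi\gamma+\gamma^2)\dd x\\
&\le\|\chi\|_2\big(E+CQ\|\gamma\|_2\big)+CQ\|\gamma\|_2E+CQ^2\|\gamma\|_2^2 .
\end{align*}
Young's inequality and \eqref{cut} give
\[
\|u\|_{L^2(B(x_0,1))}\le E\le C\big(\|\chi\|_2+Q\|\gamma\|_2\big)\le C\big(e^L+ML^{-1/2}\big).
\]
As $x_0$ is arbitrary, \eqref{scaled} yields $M\le C_1(e^L+ML^{-1/2})$ with $C_1\ge1$ independent of $L$. We know that $M<\infty$. The choice $L=4C_1^2$ therefore gives $M\le2C_1e^L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness are contained in Lemma \ref{var}. Propositions \ref{high} and \ref{low}, applied with the same $\Lambda$, give \eqref{goal}. This proves (i).

By uniqueness, the operators $R(\lambda)$ on $L^\infty_\sigma$ satisfy the resolvent identity. They are injective: if $u=0$, then $\lambda f=\nabla p\in L^2(\Omega)$, and \eqref{orth} with $\varphi=\overline f$ gives $f=0$. Hence $R(\lambda)=(\lambda-A)^{-1}$ for a closed operator $A$, the Stokes operator. Since \eqref{goal} holds for every $\theta<\pi/2$, the Dunford integral $S(t)=\frac1{2\pi i}\int e^{t\lambda}R(\lambda)\dd\lambda$ is holomorphic and bounded in every sector $\Sigma_{\theta}$, $\theta<\pi/2$. See \cite[Chapter 2]{Lun}, where $A$ is not required to be densely defined. This proves (ii).
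\end{proof}

\begin{rem}
In \cite{A21} the Stokes paradox is used to show that $S(t)v_0\to0$ locally uniformly as $t\to\infty$. The bound \eqref{energy} gives a rate. Let $|\lambda|\le1$ and $r\ge1$. By \eqref{w} and \eqref{energy}, $\|\nabla u\|_{L^2(B(0,r+1))}\le C_rL^{-1/2}$. Since $u=0$ in $K$, Poincar\'e's inequality and (b) give $|u|\le C_rL^{-1/2}$ in $B(0,r)$. Now take the Dunford contour at distance $1/t$ from the origin. On the part where $|\lambda|\le t^{-1/2}$ we have $L\ge\frac18\log t$, and the remaining part contributes $O(e^{-\delta\sqrt t})$ for some $\delta>0$. Hence
\[
\|S(t)v_0\|_{L^\infty(\Omega\cap B(0,r))}\le C_r(\log t)^{-1/2}\|v_0\|_{L^\infty},\qquad t\ge2,\quad v_0\in L^\infty_\sigma .
\]
\end{rem}

\end{document}
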